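\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\coloneq{\mathrel{\mathop:}=}
\def\K{{\mathrm K}}
\def\LL{{\mathrm L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\id{{\rm id}}
\def\aff{{\rm aff}}
\def\ant{{\rm ant}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\GL{\operatorname{GL}}

\begin{document}
\sloppy

\title[Algebraic monoids as endomorphisms of varieties]
{Algebraic monoids as endomorphism monoids of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field that is not algebraic over a finite field, every affine algebraic monoid, every irreducible algebraic monoid and every algebraic group is the monoid of all nonconstant self-maps of an irreducible variety. The variety can be chosen smooth if and only if the monoid contains no complete curve.
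\end{abstract}

\maketitle

\section{Introduction}
We work over an algebraically closed field $\K$ of any characteristic. A \emph{variety} is a separated reduced scheme of finite type over $\K$, possibly reducible. An \emph{algebraic monoid} is a variety $M$ with a monoid structure whose product is a morphism. Its invertible elements form an algebraic group $M^\times$, open in $M$, and $M$ is called \emph{unit dense} if this group is dense. All algebraic groups and all irreducible monoids are unit dense. Neither groups nor monoids are assumed to be affine. We refer to \cite{P,R} for affine monoids and to \cite{BrM} for general ones.

For an irreducible variety $X$, let $\End(X)$ be the monoid of all morphisms $X\to X$. We say that $X$ \emph{realizes} an algebraic monoid $M$ if there is a faithful algebraic action of $M$ on $X$ such that
$$
\End(X)=M\sqcup\{\text{constant maps}\},
$$
and the orbit map $m\mapsto mx$ is a closed embedding for some $x\in X$. By the last condition, a family of nonconstant endomorphisms parametrized by a variety $T$ is the same thing as a morphism $T\to M$. So $X$ determines the algebraic structure of $M$ as well.

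Gordeev and Popov \cite{GP} obtained all affine algebraic groups as automorphism groups of finite-dimensional simple algebras. Perepechko \cite{Pe} obtained all affine monoids, with a zero adjoined, as endomorphism monoids of finite-dimensional algebras. For varieties the corresponding problem has been studied mainly for automorphisms. Every connected algebraic group is the connected automorphism group of a projective variety \cite{BrE,BS}, every affine algebraic group is the automorphism group of a smooth projective variety \cite{Fl}, and abelian varieties are treated in \cite{LM,BB}. As for endomorphisms, Andrist and Kraft \cite[Proposition 1]{AK} realized the trivial monoid. In the negative direction, Brion \cite{BrE} proved that a connected algebraic monoid of endomorphisms of a projective variety is a group.

We show that this restriction disappears for noncomplete varieties, and we solve the realization problem for all affine and all unit dense monoids. Two obstructions arise that have no counterpart for algebras. First, as noted in \cite{AK}, a variety over $\overline{\mathbb F}_p$ has a Frobenius endomorphism. In positive dimension its powers are distinct, whereas each element of an algebraic monoid over $\overline{\mathbb F}_p$ has finitely many powers. Hence no monoid is realized over this field. Second, complete curves in $M$ force $X$ to be singular. There are no other obstructions.

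\begin{theorem}\label{main}
Assume that $\K$ is not the algebraic closure of a finite field. Let $M$ be an algebraic monoid which is affine or unit dense.
\begin{enumerate}
\item[(i)] $M$ is realized by an irreducible variety.
\item[(ii)] $M$ is realized by a smooth irreducible variety if and only if $M$ contains no complete curve. In this case the variety can be chosen quasi-projective.
\end{enumerate}
\end{theorem}

In particular, every affine algebraic monoid is the monoid of nonconstant endomorphisms of a smooth quasi-projective variety. Also, for every algebraic group $G$ there is a variety whose only nonconstant self-maps are the elements of $G$.

In the following examples $\K$ has characteristic zero, and $C$ is a smooth projective curve of genus at least $3$ with no nontrivial automorphisms.

\begin{example}
Let $M=\LL(V)$ be the monoid of linear operators on a finite-dimensional space $V$. Take $\lambda\in\Pic^0(C)$ of infinite order, and let $X$ be the total space of $V\otimes\lambda$. An endomorphism of $X$ either preserves every fibre or maps $X$ into one fibre. Since $H^0(C,\lambda^k)=0$ for $k\ne0$, it is given by an element of $\LL(V)$ in the first case and is constant in the second. So $X$ realizes $\LL(V)$.
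\end{example}

\begin{example}
Let $M=E$ be an elliptic curve not dominated by $C$. Identify two fibres of $C\times E\to C$ by means of a translation of infinite order. The argument of Proposition \ref{singular} shows that the resulting surface realizes $E$.

On the other hand, $E\sqcup\{0\}$ has no faithful action on an irreducible variety, because $E$ would fix the image of $0$, while stabilizers of a faithful action are affine. So the assumption on $M$ in Theorem \ref{main} cannot simply be omitted.
\end{example}

The proof has two steps. In Section 2 we realize the fixed locus of a group of automorphisms of a suitable smooth monoid $Y$. To do so we twist $Y$ by a torsor that has only constant regular functions. In Section 3 we present $M$ as such a fixed locus. The second step starts from the description of affine monoids as normalizers of subspaces in \cite[Section 3]{Pe}. The idea of removing points to destroy endomorphisms appears in \cite{AK}, and gluing by a translation of infinite order goes back to the examples of nonprojective torsors in \cite[XIII]{Ra}.

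\section{Some special varieties}
From now on $\K$ is not algebraic over a finite field. Besides the basic theory of abelian varieties \cite{Mu}, we use two facts. There are simple abelian varieties of every dimension over $\K$ \cite{HZ}. The group of $\K$-points of a nonzero abelian variety has infinite rank \cite[Theorem 10.1]{FJ}. The assumption on $\K$ enters only through the second fact.

\subsection{Torsor $P\to B$}

\begin{proposition}\label{torsor}
Let $\Pi$ be an affine algebraic group and $A$ an abelian variety. There exist a simple abelian variety $J$ with $\dim J>\dim A$, a smooth locally closed subvariety $B\subset J$ of positive dimension, and a right $\Pi$-torsor $\pi\colon P\to B$ such that
\begin{enumerate}
\item[(i)] $P$ is irreducible and $\K[P]=\K$;
\item[(ii)] every morphism $P\to A$ is constant;
\item[(iii)] $\pi$ is the only nonconstant morphism $P\to B$.
\end{enumerate}
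\end{proposition}

\begin{proof}
Embed $\Pi$ in $\GL_n$. Consider the projective space of pairs $[a:t]$, where $a$ is an $(n+1)\times n$ matrix and $t\in\K^2$. Let $P_0$ be the open subset where $a$ has rank $n$ and $t\ne0$. Its complement has codimension $2$, so $\K[P_0]=\K$. The action $[a:t]g=[ag:t]$ makes $P_0$ a $\GL_n$-torsor over $\PP^n\times\PP^1$. Hence $B_0\coloneq P_0/\Pi$ is a smooth quasi-projective variety, and $P_0\to B_0$ is a $\Pi$-torsor. Fix an embedding $B_0\subset\PP^r$.

Take a simple abelian variety $J$ of dimension $g>\max(\dim A,2r+4)$ and a very ample line bundle $\mathcal L$ on it. Embed $\PP^r\times J$ by $\mathcal O(1)\boxtimes\mathcal L$, and let $\widetilde B$ be its intersection with $g-2$ general hyperplanes. The fibres of $\widetilde B\to J$ are linear subspaces of $\PP^r$. Pairs of distinct points of $\PP^r\times J$ with the same image in $J$ form a family of dimension $2r+g$, and each pair imposes $2(g-2)>2r+g$ conditions on the hyperplanes. So each fibre is empty or a reduced point, and $\widetilde B\to J$ is a closed embedding. Put
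$$
B_1\coloneq\widetilde B\cap(B_0\times J),\qquad P_1\coloneq P_0\times_{B_0}B_1 .
$$
We regard $B_1$ as a locally closed subvariety of $J$ and write $\pi$ for the $\Pi$-torsor $P_1\to B_1$.

By Bertini's theorem $B_1$ is smooth of dimension $\dim B_0+2$, and its fibre over a prescribed point of $B_0$ is a smooth surface. The proper morphism $P_1\to P_0$ has nonempty connected fibres, since these are sections of $J$ by $g-2$ hyperplanes \cite[Theorem 2.1]{FL}. Thus $P_1$ is smooth and irreducible, and the geometric generic fibre $S$ of $P_1\to P_0$ is a smooth connected surface. As $P_0$ is normal, Stein factorization gives $\K[P_1]=\K[P_0]=\K$.

We claim that every rational map $h$ from $P_1$ to an abelian variety $J'$ has the form
\begin{equation}\label{alb}
h=u\circ\pi+c,\qquad u\in\Hom(J,J'),\quad c\in J'.
\end{equation}
Since $P_1$ is smooth, $h$ is a morphism. Extend scalars to the field of definition of $S$; this does not change $\Hom(J,J')$. For $\lambda\in\Pic^0(J)$, $q>0$ and $i<g$ we have $H^i(J,\lambda\otimes\mathcal L^{-q})=0$ by \cite[\S16]{Mu}. The Koszul resolution of $\mathcal O_S$, which has length $g-2$, therefore gives $H^i(J,\lambda)=H^i(S,\lambda|_S)$ for $i=0,1$. So $\Pic^0_J\to\Pic^0_S$ is injective on points and bijective on tangent spaces, hence an isomorphism. Thus $J$ is the Albanese variety of $S$, and there is $u\in\Hom(J,J')$ such that $h-u\circ\pi$ is constant on $S$. This difference descends to a rational map from $P_0$ to $J'$, which is constant because $P_0$ is rational. This proves (\ref{alb}).

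Let $\overline B$ be the closure of $B_1$ in $J$, and let $I_0$ be the finite set of isolated points of $\overline B\setminus B_1$. The space $J(\K)\otimes\QQ$ has infinite dimension over the division algebra $\Hom(J,J)\otimes\QQ$. It is spanned by $B_1$, because $J$ is simple. Choose $s_1,s_2,s_3\in B_1$ linearly independent over this algebra modulo the span of $I_0$, and set
$$
B\coloneq B_1\setminus\{s_1,s_2,s_3\},\qquad P\coloneq\pi^{-1}(B).
$$
We have removed a subset of codimension at least $2$, so (i) holds. Since $\Hom(J,A)=0$, (ii) follows from (\ref{alb}).

Let $h\colon P\to B$ be nonconstant. By (\ref{alb}), $h=\tau\circ\pi$, where $\tau=u+c$ and $u$ is an isogeny of $J$. As $\tau(B)\subseteq B$, we obtain a finite surjective map $\tau\colon\overline B\to\overline B$ with $\tau^{-1}(\partial)\subseteq\partial$, where $\partial\coloneq\overline B\setminus B$. The descending chain of closed sets $\tau^{-k}(\partial)$ stabilizes, and surjectivity then gives $\tau^{-1}(\partial)=\partial$. So $\tau\colon\partial\to\partial$ is finite and surjective. It permutes the irreducible components of $\partial$ and preserves their dimensions. In particular, it permutes the set $I_0\cup\{s_1,s_2,s_3\}$ of isolated points. Now
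$$
\tau(s_i)-\tau(s_j)=u(s_i)-u(s_j),
$$
and linear independence shows that $\tau$ preserves each pair $\{s_i,s_j\}$. Hence $\tau$ fixes each $s_i$. The same equation gives $u=1$, and then $c=0$.
\end{proof}

\subsection{Variety $X(Y,\Sigma)$}
Let $Y$ be a smooth algebraic monoid, and let $\Sigma$ be an affine algebraic group acting on $Y$ by monoid automorphisms. We call the pair $(Y,\Sigma)$ \emph{admissible} if it is equipped with the following data:
\begin{enumerate}
\item[(Y1)] a connected commutative subgroup $Z\subseteq Y^\times$, fixed pointwise by $\Sigma$;
\item[(Y2)] a closed, affine, unit dense, $\Sigma$-stable submonoid $F$ such that $Y=ZF$;
\item[(Y3)] a closed subgroup scheme $D$ of both $Z$ and $F^\times$ such that $A\coloneq Z/D$ is an abelian variety;
\item[(Y4)] an affine morphism $\alpha\colon Y\to A$ with $\alpha(zf)=zD$ for $z\in Z$, $f\in F$.
\end{enumerate}
The fixed locus $Y^\Sigma$, with its reduced structure, is a closed submonoid of $Y$.

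The affine group $\Pi\coloneq F^\times\rtimes\Sigma$ acts on $Y$ by
$$
(g,\sigma)\cdot y\coloneq\sigma(y)g^{-1}.
$$
This action preserves $\alpha$ and commutes with left multiplication by $Y^\Sigma$. Since $ZF^\times$ is dense, the closure $Y^\circ$ of $Z(F^\times)^\circ$ is a component of $Y$, and $\Pi$ permutes the components transitively.

Take $P\to B$ from Proposition \ref{torsor} for these $\Pi$ and $A$, and define
\begin{equation}
X=X(Y,\Sigma)\coloneq P\times^\Pi Y .
\end{equation}
Its points are written $[p,y]$, with $[pg,y]=[p,g\cdot y]$ for $g\in\Pi$. The quotient exists by descent of the affine morphism $P\times Y\to P\times A$. It is affine over $B\times A$, hence quasi-projective. It is smooth because $P\times Y$ is, and irreducible because $P\times Y^\circ$ maps onto it. For $p\in P$, the map $y\mapsto[p,y]$ identifies $Y$ with a fibre of $X\to B$.

The monoid $Y^\Sigma$ acts on $X$ by $m[p,y]\coloneq[p,my]$. These maps preserve all fibres, so they are nonconstant. The orbit map of $[p,1]$ is a closed embedding.

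\begin{lemma}\label{types}
For every $f\in\End(X)$ there is a morphism $\phi\colon Y\to Y$ such that one of the following holds:
\begin{enumerate}
\item[(I)] $f[p,y]=[p,\phi(y)]$, and $\phi$ is $\Pi$-equivariant;
\item[(II)] $f[p,y]=[p_0,\phi(y)]$ for a fixed $p_0\in P$, and $\phi$ is $\Pi$-invariant.
\end{enumerate}
The formula $c(zD)\coloneq\phi(z)z^{-1}$ in case {\rm(I)}, or $c(zD)\coloneq\phi(z)$ in case {\rm(II)}, defines a morphism $c\colon A\to Y$. If $c$ is constant, then $f\in Y^\Sigma$ in case {\rm(I)}, and $f$ is constant in case {\rm(II)}.
\end{lemma}

\begin{proof}
A morphism $Z\times(F^\times)^\circ\to J$ is a translate of a homomorphism. Its image has dimension at most $\dim A$, because $D$ and $F^\times$ are affine. As $J$ is simple and $\dim J>\dim A$, this image is a point. So every morphism $Y^\circ\to B$ is constant, and the composition
$$
P\times Y^\circ\longrightarrow X\stackrel{f}{\longrightarrow}X\longrightarrow B
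$$
factors through $P$. By Proposition \ref{torsor}(iii), $f$ either is a morphism over $B$ or maps $X$ into one fibre. Accordingly $f[p,y]=[p,\widetilde\phi(p,y)]$ or $f[p,y]=[p_0,\widetilde\phi(p,y)]$ for a morphism $\widetilde\phi\colon P\times Y\to Y$.

By Proposition \ref{torsor}(ii), any morphism $P\to Y$ takes values in one fibre of $\alpha$. This fibre is affine and $\K[P]=\K$, so the morphism is constant. Thus $\widetilde\phi(p,y)=\phi(y)$. The relation $[pg,y]=[p,g\cdot y]$ makes $\phi$ equivariant in the first case and invariant in the second.

In case (I) the identity $\phi(yg)=\phi(y)g$ holds on the variety $Y\times F^\times$, hence on its subscheme $Z\times D$. So $z\mapsto\phi(z)z^{-1}$ descends to $A$. If it is constant, then $\phi(zg)=\phi(1)zg$ for $z\in Z$, $g\in F^\times$. By density $\phi$ is left multiplication by $\phi(1)$, and $\phi(1)\in Y^\Sigma$ by equivariance. In case (II) the identity $\phi(yg)=\phi(y)$ shows in the same way that $c$ is well defined, and that $\phi$ is constant if $c$ is.
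\end{proof}

The lemma immediately gives the following.

\begin{proposition}\label{smooth}
If every morphism $A\to Y$ is constant, then the smooth quasi-projective variety $X(Y,\Sigma)$ realizes $Y^\Sigma$. \qed
\end{proposition}

\subsection{Variety $X'(Y,\Sigma)$}
Choose $z_0\in Z$ whose image generates a dense subgroup of $A$. To see that it exists, replace $A$ by an isogenous product of powers of pairwise nonisogenous simple varieties $A_i$. Take a point whose coordinates in each $A_i$ are linearly independent over $\Hom(A_i,A_i)$. No nonzero homomorphism $A\to A_i$ kills this point, so it lies in no proper closed subgroup.

Fix $p_1,p_2\in P$ over distinct points of $B$. Let $X'=X'(Y,\Sigma)$ be obtained from $X$ by the identification
\begin{equation}\label{glue}
[p_1,y]\sim[p_2,yz_0],\qquad y\in Y .
\end{equation}
Precisely, $X'$ is the pushout of a closed embedding $Y\sqcup Y\to X$ and a finite morphism $Y\sqcup Y\to Y$. Since $X$ and $Y$ are quasi-projective, \cite[Th\'eor\`eme 5.4]{Fe} applies. It says that the pushout is a scheme, $Y\to X'$ is a closed embedding, and $\nu\colon X\to X'$ is finite and is an isomorphism over $X'\setminus Y$. As $\nu$ is surjective and $\mathcal O_{X'}\subseteq\nu_*\mathcal O_X$, the scheme $X'$ is an irreducible variety. Note that $\nu$ is injective on each fibre of $X\to B$.

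\begin{proposition}\label{singular}
For every admissible pair, $X'(Y,\Sigma)$ realizes $Y^\Sigma$.
\end{proposition}

\begin{proof}
The action of $Y^\Sigma$ respects (\ref{glue}), and the pushout commutes with taking the product with a variety. So the action descends to $X'$. It is still an action by nonconstant maps, and the orbit map of $\nu[p,1]$ is a closed embedding.

Let $f'\in\End(X')$. We claim that $f'\nu=\nu f$ for some $f\in\End(X)$. If the image of $f'\nu$ lies in the glued fibre, we lift it to one of the two copies of this fibre. Otherwise $f'\nu$ lifts to a rational self-map of $X$. The closure of its graph in $X\times_{X'}X$ is finite and birational over the smooth variety $X$, so the lift is a morphism.

Apply Lemma \ref{types} to $f$. The map $\nu f$ takes the same value at the two points in (\ref{glue}). This gives $\phi(yz_0)=\phi(y)z_0$ in case (I), and $\phi(yz_0)=\phi(y)$ in case (II). In both cases $c$ is invariant under translation by $z_0D$, hence constant. So $f$, and with it $f'$, is either constant or given by an element of $Y^\Sigma$.
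\end{proof}

\section{Monoids as the fixed loci of automorphisms}
We first recall some structure theory; see \cite{BrS}. A group scheme $G$ of finite type contains a smooth connected normal subgroup $G_\ant$ such that $\K[G_\ant]=\K$ and $G/G_\ant$ is affine. If $G$ is an algebraic group, then $G_\ant$ is central in $G^\circ$, and $G^\circ=G_\ant G_\aff$. Here $G_\aff$ is the largest connected affine subgroup, and $G^\circ/G_\aff$ is an abelian variety. Stabilizers of a faithful action of a connected group on an irreducible variety are affine. Finally, $G=G^\circ\Phi$ for some finite subgroup $\Phi$ \cite[Theorem 1.1]{BrF}.

Let $M$ be unit dense, $G\coloneq M^\times$ and $Z\coloneq G_\ant$. By \cite[\S3.2]{BrM}, applied to the closure of $G^\circ$, the closure $M_\aff$ of $G_\aff$ is affine and the closure of $G^\circ$ equals $ZM_\aff$. Thus $M_0\coloneq M_\aff\Phi$ is a closed affine submonoid, and $M=ZM_0$. Choose a minimal idempotent $e$ of $M_0$, so that $eM_0e$ is an affine algebraic group \cite[Chapter 3]{P}. Since $\Phi$ normalizes $M_\aff$, we have $e=e^{|\Phi|}\in M_\aff$. Hence $e$ commutes with $Z$, and
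\begin{equation}\label{eMe}
eMe=Z\cdot eM_0e
\end{equation}
is an algebraic group with identity $e$. Let $\Gamma\subset\Aut(Z)$ be the finite group induced by conjugation by $G$.

The next lemma is a version for unit dense monoids of Brion's structure theorem for irreducible ones \cite[Theorem 3.2.1]{BrL}. The schemes $D$ and $N$ in it may be nonreduced. Identities involving them are understood for points with values in any commutative $\K$-algebra.

\begin{lemma}\label{structure}
Let $M$ be unit dense.
\begin{enumerate}
\item[(i)] There is a locally constant homomorphism $M\to\Gamma$, $m\mapsto\gamma_m$, such that $mz=\gamma_m(z)m$ for $z\in Z$.
\item[(ii)] There are a $\Gamma$-stable affine subgroup scheme $D\subseteq Z$, with $A\coloneq Z/D$ an abelian variety, and a morphism $\alpha\colon M\to A$ such that $\alpha(m)=\alpha(eme)$ and $\alpha(zm_0)=zD$ for $m\in M$, $z\in Z$, $m_0\in M_0$.
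\item[(iii)] The fibre $N\coloneq\alpha^{-1}(0)$ is an affine submonoid scheme in which $H\coloneq DG_\aff\Phi$ is schematically dense, and $M=Z\times^DN$. In particular, $\alpha$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the closure of a coset $G^\circ g$ the identity holds with $\gamma_m$ equal to conjugation by $g$. The group $Z$ acts faithfully on this closure by left multiplication, so the stabilizer of $m$ is affine. If $\gamma,\gamma'\in\Gamma$ satisfy $\gamma(z)m=\gamma'(z)m$ for all $z$, then $z\mapsto\gamma(z)^{-1}\gamma'(z)$ maps $Z$ to this stabilizer, so $\gamma=\gamma'$. Thus $\gamma_m$ is unique, and the assertion follows.

(ii) By (\ref{eMe}), $eMe/eM_0e=Z/D_0$, where $D_0$ is the scheme-theoretic preimage of $eM_0e$ under $z\mapsto ze$. This homomorphism has affine kernel, so $D_0$ is affine. Also $D_0\supseteq Z\cap G_\aff\Phi$. Let $D$ be the product of the subgroup schemes $\gamma(D_0)$, $\gamma\in\Gamma$. It is affine, and $Z/D$ is a quotient of $G^\circ/G_\aff$. Define $\alpha$ as the composition
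$$
M\longrightarrow eMe\longrightarrow Z/D_0\longrightarrow Z/D,
$$
where the first map is $m\mapsto eme$.

(iii) Since $\alpha$ is $Z$-equivariant, the product map $Z\times N\to M$ is the pullback of the $D$-torsor $Z\to A$. Hence $M=Z\times^DN$. We have $G=ZH$ and $Z\cap H=D$. So $\alpha|_G$ is the projection onto $G/H=A$, and $N\cap G=H$. The open set $G$ is schematically dense in $M$, and $Z\times N\to M$ is flat. Therefore $H$ is schematically dense in $N$, and $N$ is a submonoid scheme. As $H$ is affine, $H/G_\aff$ is finite. So the reduced irreducible components of $N$ are translates of $M_\aff$, and $N$ is affine.
\end{proof}

\begin{proposition}\label{fixed}
Let $M$ be an affine or unit dense algebraic monoid. There is an admissible pair $(Y,\Sigma)$ such that $Y^\Sigma\cong M$. If $M$ contains no complete curve, then the pair can be chosen so that every morphism $A\to Y$ is constant.
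\end{proposition}

\begin{proof}
If $M$ is affine, put $N\coloneq M$ and let $Z,D,A,\Gamma,\Phi$ be trivial. Otherwise we use the notation of Lemma \ref{structure}. In both cases $N$ is the disjoint union of the fibres $N_\gamma$ of $N\to\Gamma$, and $N_\gamma=N_1h_\gamma$ for some $h_\gamma\in\Phi$.

\smallskip
\emph{Step 1: $N$ as a centralizer.}
A finite-dimensional submodule of $\K[N]$ generating this algebra gives a closed embedding of monoid schemes $N\subseteq\LL(U)$. We enlarge $U$ so that it has the regular representation of $\Gamma$ as a direct summand, with $N$ acting on it through $N\to\Gamma$.

Let $V$ be the space of polynomials on $\LL(U)$ of degree at most $k$, with the action $(x\cdot v)(u)=v(ux)$ of $\LL(U)$. Let $S\subset V$ consist of the polynomials vanishing on the scheme $N$, and take $k$ so large that $S$ generates the ideal of $N$. As in \cite[Section 3]{Pe}, $N$ preserves $S$. Conversely, if $xS\subseteq S$, then $v(x)=(x\cdot v)(1)=0$ for all $v\in S$, so $x\in N$.

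The action of $N$ on $W\coloneq V/S$ gives a closed embedding of $N$ in the associative algebra $R\coloneq\LL(U)\times\LL(W)$. Put $E\coloneq V\oplus W$. Define a multiplicative morphism $\rho\colon R\to\LL(E)$ and an operator $\theta\in\LL(E)$ by
$$
\rho(x_1,x_2)(v,w)\coloneq(x_1\cdot v,\,x_2w),\qquad \theta(v,w)\coloneq(0,\,v+S).
$$
These operators commute exactly when $x_1S\subseteq S$ and $x_2$ is induced by $x_1$. So $[\theta,\rho(x)]$ vanishes on the scheme $N$, and
\begin{equation}\label{centralizer}
N(\K)=\{x\in R\mid[\theta,\rho(x)]=0\}.
\end{equation}

\smallskip
\emph{Step 2: the pair $(Y,\Sigma)$.}
Let $R_\gamma\subseteq R$ be the smallest linear subspace containing the scheme $N_\gamma$. Then $R_1$ is a unital subalgebra, $R_\gamma=R_1h_\gamma$, and
\begin{equation}\label{twist}
xd=\gamma(d)x,\qquad x\in R_\gamma,\ d\in D.
\end{equation}
Elements of $R_\gamma$ act on the regular representation of $\Gamma$ by multiples of $\gamma$. Hence
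\begin{equation}\label{separate}
R_\gamma\cap N(\K)=N_\gamma(\K).
\end{equation}

Call a simple $R_1$-module \emph{nonsingular} if every element of $N_1(\K)$ acts on it invertibly. Let $\Omega_1\subseteq R_1$ consist of the elements that act invertibly on all nonsingular modules. This is an affine open submonoid. It contains $N_1$ and $R_1^\times$, and it is stable under conjugation by $\Phi$. Put $\Omega_\gamma\coloneq\Omega_1h_\gamma$ and
$$
T_\gamma\coloneq\{w\in\LL(E)\mid w\rho(d)=\rho(\gamma(d))w\text{ for all }d\in D\}.
$$
The $T_\gamma$ are linear spaces, with $T_\gamma T_{\gamma'}\subseteq T_{\gamma\gamma'}$, $\rho(\Omega_\gamma)\subseteq T_\gamma$ and $\theta\in T_1$. Define
$$
F\coloneq\bigsqcup_{\gamma\in\Gamma}\Omega_\gamma\times T_\gamma,\qquad
(x,w)(x',w')\coloneq(xx',\ \rho(x)w'+w\rho(x')).
$$
This is a smooth affine monoid. It is unit dense, since $(x,w)$ is invertible for $x\in R_1^\times h_\gamma$. The map $n\mapsto(n,0)$ embeds $N$ in $F$ as a closed submonoid scheme. The index of a component gives a homomorphism $f\mapsto\gamma_f$ from $F$ to $\Gamma$, and $fd=\gamma_f(d)f$ for $d\in D$.

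Let $\Sigma$ be the group of affine transformations $s\mapsto as+t$ of a line. It acts on $F$ by
$$
(x,w)\longmapsto(x,\ aw+t[\theta,\rho(x)]).
$$
These maps are monoid automorphisms by the Leibniz rule for the commutator, and they fix the scheme $N$. A point $(x,w)$ is fixed by all of them if and only if $w=0$ and $[\theta,\rho(x)]=0$. By (\ref{centralizer}) and (\ref{separate}), the fixed points are exactly the points of $N$.

Now set $Y\coloneq Z\times^DF$, the quotient by $(z,f)\sim(zd^{-1},df)$. It is flat and affine over $A$ with fibre $F$, so it is a smooth variety. The product
$$
(z,f)(z',f')\coloneq(z\gamma_f(z'),\,ff')
$$
descends to $Y$, because $fd=\gamma_f(d)f$ and $\gamma_d=1$. The action of $\Sigma$ on the second factor descends too. Conditions (Y1)--(Y4) hold by construction. Finally, $M=Z\times^DN$ is a closed submonoid of $Y$, and $zf$ is fixed by $\Sigma$ if and only if $f$ is. Hence $Y^\Sigma=M$.

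\smallskip
If $M$ is affine, then $A$ is a point and we are done. In the remaining steps $M$ is not affine, hence unit dense.

\smallskip
\emph{Step 3: $e\in R_1xR_1$ for every $x\in\Omega_1$.}
We first show that a simple $R_1$-module $Q$ with $eQ\ne0$ is nonsingular. Put $\Phi_1\coloneq\Phi\cap N_1$. The group scheme $H_1\coloneq DG_\aff\Phi_1$ is schematically dense in $N_1$, so it spans $R_1$. By (\ref{twist}), $D$ is central in $R_1$ and acts on $Q$ by scalars. Therefore $Q=\sum_{h\in\Phi_1}hQ_0$ for any simple $G_\aff$-submodule $Q_0$. The summands are stable under $M_\aff$, and we may assume that $eQ_0\ne0$.

Let $r\coloneq\dim eQ_0$ and $s\coloneq\dim Q_0$. For $m\in M_\aff$ put
$$
\delta(m)\coloneq\det(eme|_{eQ_0}).
$$
The element $eme$ has an inverse in the group $eM_0e$, and this inverse lies in $N_1$. So $\delta$ has no zeros. Since $\delta(1)=1$, its restriction to $G_\aff$ is a character, by Rosenlicht's theorem on invertible functions. The image of $G_\aff$ in $\GL(Q_0)$ is connected and acts irreducibly. Hence it is reductive, and each of its elements is a scalar times an element of its derived group. Comparing values on these two factors, we obtain
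$$
\delta(m)^s=\det(m|_{Q_0})^r
$$
on $G_\aff$, and by density on $M_\aff$. Thus $M_\aff$ acts invertibly on $Q_0$. As $\Phi$ normalizes $M_\aff$, the same holds on every $hQ_0$, and hence on $Q$. Since $N_1(\K)=H_1(\K)M_\aff$, the module $Q$ is nonsingular.

Now let $x\in\Omega_1$. By what we have proved, $e$ kills every simple module killed by $x$. So the image of $e$ in $R_1/R_1xR_1$ is an idempotent in the radical, and it is zero.

\smallskip
\emph{Step 4: morphisms $A\to Y$.}
Let $y=z\cdot(xh_\gamma,w)$ be a point of $Y$, where $x\in\Omega_1$. Its scheme-theoretic stabilizer in $Z$ is contained in $D$, and a point $d$ of this stabilizer satisfies $(d-1)x=0$. Since $d$ is central in $R_1$, Step 3 gives $de=e$. Hence there is a morphism
\begin{equation}\label{orbit}
Zy\longrightarrow M,\qquad z'y\longmapsto z'e .
\end{equation}

Assume that $M$ contains no complete curve, and let $c\colon A\to Y$ be a morphism. Put $y\coloneq c(0)$ and write $\alpha(c(a))=\psi(a)+\alpha(y)$, where $\psi\in\Hom(A,A)$. Consider the group scheme
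$$
Z'\coloneq\{(a,z)\in A\times Z\mid\psi(a)=zD\}.
$$
The morphism $(a,z)\mapsto z^{-1}c(a)$ maps $Z'$ to one fibre of $\alpha$. This fibre is affine, so $c(a)=zy$ for all $(a,z)\in Z'_\ant$. The projection $Z'_\ant\to A$ is surjective, since its cokernel is both affine and an abelian variety. Thus $c(A)\subseteq Zy$.

Composing $c$ with (\ref{orbit}), we get a morphism $A\to M$ whose composition with $\alpha$ is $\psi$. By the assumption on $M$ it is constant, so $\psi=0$. Then $c$ maps $A$ into an affine fibre of $\alpha$, and $c$ is constant.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Assertion (i) follows from Propositions \ref{fixed} and \ref{singular}. If $M$ contains no complete curve, then Propositions \ref{fixed} and \ref{smooth} give a smooth quasi-projective variety realizing $M$.

Conversely, suppose that $M$ contains a complete irreducible curve $C$ and is realized by a smooth variety $X$. Then $M$ is not affine, so Lemma \ref{structure} applies. The affine morphism $\alpha$ is nonconstant on $C$ and factors through $m\mapsto eme$. Hence $eCe$ is a complete curve in the algebraic group $eMe$. A translate of this curve through $e$ generates a nonzero abelian subvariety $A_1\subseteq eMe$, which we write additively.

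The variety $X_1\coloneq eX$ is a retract of $X$, so it is smooth and irreducible. The group $eMe$ acts on it faithfully. By the Nishi--Matsumura theorem \cite[Theorem 2]{BrA}, there is an $A_1$-equivariant morphism from $X_1$ to a quotient of $A_1$ by a finite subgroup scheme. Composing it with an isogeny, we obtain an integer $n\ge1$ and a morphism
$$
h\colon X_1\to A_1,\qquad h(a\cdot x)=na+h(x).
$$
In particular, $h$ is surjective. Choose $k\ge1$ such that $kn+1\ne0$ in $\K$, and define $f\in\End(X)$ by
$$
f(x)\coloneq\bigl(k\,h(ex)\bigr)\cdot ex .
$$
For $x\in X_1$ and $a\in A_1$ we have
$$
h(f(x))=(kn+1)h(x),\qquad f(a\cdot x)=\bigl((kn+1)a\bigr)\cdot f(x).
$$
By the first equation $f$ is nonconstant, so $f\in M$. As $f=efe$, it belongs to the group $eMe$ and is injective on $X_1$. By the second equation every point $a\in A_1$ with $(kn+1)a=0$ then acts trivially on $X_1$. There are nonzero such points, which contradicts faithfulness. \qed

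\begin{thebibliography}{99}

\bibitem{AK} R.B.~Andrist and H.~Kraft, \emph{Varieties characterized by their endomorphisms}, Math. Res. Lett. \textbf{21} (2014), 225--233

\bibitem{BB} J.~Blanc and M.~Brion, \emph{Abelian varieties as automorphism groups of smooth projective varieties in arbitrary characteristics}, arXiv:2102.02459

\bibitem{BrL} M.~Brion, \emph{Local structure of algebraic monoids}, Mosc. Math. J. \textbf{8} (2008); arXiv:0709.1255

\bibitem{BrA} M.~Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in \emph{Symmetry and Spaces}, Progr. Math. \textbf{278}, Birkh\"auser, 2010, 1--20

\bibitem{BrM} M.~Brion, \emph{On algebraic semigroups and monoids}, in \emph{Algebraic Monoids, Group Embeddings, and Algebraic Combinatorics}, Fields Inst. Commun. \textbf{71}, Springer, 2014; arXiv:1208.0675

\bibitem{BrE} M.~Brion, \emph{On automorphisms and endomorphisms of projective varieties}, arXiv:1304.7472

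\bibitem{BrF} M.~Brion, \emph{On extensions of algebraic groups with finite quotient}, Pacific J. Math. \textbf{279} (2015); arXiv:1503.06564

\bibitem{BrS} M.~Brion, \emph{Some structure theorems for algebraic groups}, Proc. Sympos. Pure Math. \textbf{94} (2017); arXiv:1509.03059

\bibitem{BS} M.~Brion and S.~Schr\"oer, \emph{The inverse Galois problem for connected algebraic groups}, arXiv:2205.08117

\bibitem{Fe} D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math. France \textbf{131} (2003), 553--585

\bibitem{Fl} M.~Florence, \emph{Realisation of linear algebraic groups as automorphism groups}, preprint, 2023

\bibitem{FJ} G.~Frey and M.~Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) \textbf{28} (1974), 112--128

\bibitem{FL} W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92

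\bibitem{GP} N.L.~Gordeev and V.L.~Popov, \emph{Automorphism groups of finite dimensional simple algebras}, Ann. of Math. \textbf{158} (2003), 1041--1065

\bibitem{HZ} E.W.~Howe and H.J.~Zhu, \emph{On the existence of absolutely simple abelian varieties of a given dimension over an arbitrary field}, J. Number Theory \textbf{92} (2002), 139--163

\bibitem{LM} D.~Lombardo and A.~Maffei, \emph{Abelian varieties as automorphism groups of smooth projective varieties}, Int. Math. Res. Not. (2020), 1942--1956

\bibitem{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, London, 1970

\bibitem{Pe} A.~Perepechko, \emph{Affine algebraic monoids as endomorphisms' monoids of finite-dimensional algebras}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3227--3233

\bibitem{P} M.S.~Putcha, \emph{Linear algebraic monoids}, LMS Lecture Note Series \textbf{133}, Cambridge Univ. Press, 1988

\bibitem{Ra} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. \textbf{119}, Springer, 1970

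\bibitem{R} L.~Renner, \emph{Linear algebraic monoids}, Encyclopaedia of Mathematical Sciences \textbf{134}, Springer, 2005

\end{thebibliography}
\end{document}
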